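\documentclass[10pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}

\let\eps\varepsilon
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\lcis}{\mathop{\mathrm{lcis}}}
\newcommand{\wt}{\mathop{\mathrm{wt}}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\ENP}{\mathsf{E}^{\mathsf{NP}}}

\title{Lower Bounds for Longest Common Increasing Subsequence\\ from Exponential-Size Branching Programs and General Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Longest Common Increasing Subsequence problem (LCIS) asks for a longest strictly increasing sequence that is a subsequence of two given integer sequences of length $n$. Duraj, K\"unnemann and Polak ruled out $\Oh(n^{2-\eps})$ time algorithms for it under SETH, and also under a hypothesis on branching programs of width $W$ and length $T$ on $N$ variables. Their reduction from branching programs has overhead $T^{\Oh(\log W)}$, so it handles unrestricted programs only up to size $2^{o(\sqrt N)}$.

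We make this overhead near-linear: satisfiability of a layered nondeterministic branching program with $S$ edges reduces to LCIS on sequences of length $\Oh(2^{N/2}(S\log W+N))$. A strongly subquadratic algorithm for LCIS would therefore beat exhaustive search by an exponential factor, for some $\delta>0$, both (1) on all nondeterministic branching programs of size $2^{\delta N}$ and (2) on all Boolean circuits with $\delta N^2/\log N$ gates, regardless of depth. We also obtain barriers to shaving logarithmic factors, and we extend the lower bound to output-dependent algorithms, to $k$ sequences and to weakly increasing subsequences. Up to polynomial factors, no LCIS gadgets are more expressive than ours.
\end{abstract}

\section{Introduction}

Many measures of similarity between sequences are computed by a quadratic-time dynamic program that nobody has improved by a polynomial factor. For Edit Distance and the longest common subsequence problem (LCS), the standard explanation has been a reduction from the Strong Exponential Time Hypothesis (SETH), passing through the Orthogonal Vectors problem (OV)~\cite{BI15,ABV15,BK15}. Such an explanation is only as good as its hypothesis. In October 2026, subexponential algorithms for CNF formulas of fixed width were announced~\cite{Ope26,Cla26}, and these refute SETH. The OV conjecture remains open (see~\cite{Chu26}), but it loses its main support. It is thus important to know how weak an assumption suffices for the quadratic lower bounds.

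Abboud, Hansen, Vassilevska Williams and Williams~\cite{AHVW16} showed that one can start from the satisfiability problem for branching programs (BP-SAT). They turn a program of width $W$ and length $T$ on $N$ variables into sequences of length $2^{N/2}\cdot T^{\Oh(\log W)}$. This is efficient for constant width, that is, for formulas. For general programs it is quasipolynomial, and the reduction is useful only up to size $2^{o(\sqrt N)}$. Later work made the dependence on formula size near-linear~\cite{AB18} and found a class of problems equivalent to the underlying pair problem, for programs of size $2^{(\log n)^{o(1)}}$ and lists of size $n$~\cite{CGLRR19}. To our knowledge, the quasipolynomial loss for general programs has not been removed for LCS, Edit Distance, or the problem studied here. We remove it for the last of these.

\subsection{Longest Common Increasing Subsequence (LCIS)}

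In $k$-LCIS we are given $k$ integer sequences of length at most $n$, and we seek the length $L$ of their longest strictly increasing common subsequence. The variant $k$-LCWIS allows weakly increasing subsequences. We omit $k$ when $k=2$. Yang, Huang and Chao~\cite{YHC05} solved LCIS in time $\Oh(n^2)$, and Kutz et al.~\cite{KBKK11} in time $\Oh(nL\log\log n+n\log n)$. Duraj~\cite{Dur20} gave the first $o(n^2)$ time algorithm. The best worst-case bound we know of is $\Oh(n^2\log\log n/\sqrt{\log n})$, due to Agrawal and Gawrychowski~\cite{AG20}.

The main theorem of Duraj, K\"unnemann and Polak~\cite{DKP17} says that LCIS has no $\Oh(n^{2-\eps})$ time algorithm unless SETH fails, and its proof needs only the OV conjecture. They also give a reduction from BP-SAT with sequences of length $2^{N/2}\cdot N\cdot T^{\Oh(\log W)}$. It shows that such an algorithm would give an exponential speed-up for programs with $(\log W)(\log T)=o(N)$. Polak~\cite{Pol18} had earlier obtained the analogous reduction for LCWIS. These are the strongest hardness results for the two problems that we are aware of.

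\subsection{Our Results}

Our main result removes every restriction on the shape of the program and allows exponential size. Branching programs are nondeterministic throughout.

\begin{theorem}\label{thm:main}
Suppose that LCIS can be solved in time $\Oh(n^{2-\eps})$ for some $0<\eps<1$. Then BP-SAT on programs of size $S$ with $N\le S$ variables can be solved in time $2^{(1-\eps/2)N}\poly(S)$. In particular, for some $\delta>0$, it can be solved in time $\Oh(2^{(1-\eps/4)N})$ on all programs of size at most $2^{\delta N}$.
\end{theorem}

The reduction goes through a graph formulation of the satisfying-pair problem of~\cite{AHVW16,CGLRR19}. A \emph{layered graph} has vertex layers $V_0,\dots,V_T$ with $|V_0|=|V_T|=1$, and edge layers $E_\ell\subseteq V_{\ell-1}\times V_\ell$. Its \emph{width} is the largest size of a vertex layer, and a \emph{full path} is a path from $V_0$ to $V_T$. An instance of \emph{$k$-Common Path} consists of a layered graph with $S$ edges and width at most $W$, where $W\ge2$, and of $k$ lists, each holding $n$ sets of edges. The question is whether one can pick a set from each list so that the intersection of the picked sets contains a full path.

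\begin{theorem}\label{thm:reduction}
Fix $k\ge2$. From an instance of $k$-Common Path one can compute $k$ sequences of length
\[M=\Oh\bigl(n\,(S\log W+\log n)\bigr)\]
and an integer $C$, such that the LCIS of the sequences has length $C$ if the answer is yes, and less than $C$ otherwise. The computation takes time $\Oh(M)+\poly(S)$, and $C$ depends only on $k$, $n$ and the graph. The same holds for $k$-LCWIS, with an alphabet of size $\Oh(S\log W+\log n)$.
\end{theorem}

Hence LCIS requires quadratic time under the \emph{Common Path conjecture}, which says that the case $k=2$ cannot be solved in time $n^{2-\eps}\poly(S)$. This conjecture follows from each of the assumptions used in~\cite{DKP17}. Even for OV in dimension $d$, Theorem~\ref{thm:reduction} shortens the sequences, from $\Oh(nd\log n)$ in~\cite{DKP17} to $\Oh(n(d+\log n))$.

\subsubsection{General Circuits}

Circuits with $s$ gates can be simulated in depth $\Oh(s/\log s)$~\cite{PV76}. Through Barrington's theorem~\cite{Bar89}, the earlier reductions therefore reach unrestricted circuits of size about $N\log N$. The square-root space simulation of Williams~\cite{Wil25} does not extend their range, because their quasipolynomial overhead cancels the square root. With polynomial overhead the square root survives.

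\begin{theorem}\label{thm:circuits}
Suppose that LCIS can be solved in time $\Oh(n^{2-\eps})$ for some $0<\eps<1$. Then, for some $\delta>0$, satisfiability of fan-in-two circuits with $N$ inputs and at most $\delta N^2/\log N$ gates can be decided in time $\Oh(2^{(1-\eps/4)N})$. If the algorithm is deterministic, then some language in $\ENP$ requires $\Omega(N^2/\log N)$ gates for infinitely many $N$.
\end{theorem}

For comparison, the announced running time $2^{\Oh(s/\sqrt{\log s})}$ for 3-CNF formulas with $s$ clauses (see the summary in~\cite{KPSXZ26}) beats exhaustive search on circuits only up to size about $N\sqrt{\log N}$. None of our proofs depends on the announced results.

\subsubsection{Logarithmic Factors}

Since the overhead is near-linear, small improvements for LCIS already have consequences.

\begin{theorem}\label{thm:logs}
\begin{enumerate}
\item[(a)] If LCIS can be solved in time $\Oh(n^2/\log^c n)$ for a constant $c>0$, then BP-SAT on layered programs of width $W$ with $N\le S\le\poly(N)$ edges can be solved in time $\Oh(2^N(S\log W)^2/N^c)$.
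\item[(b)] If LCIS can be solved deterministically in time $n^2/\log^{\omega(1)}n$, then $\ENP\not\subseteq\mathsf{NL}/\poly$.
\end{enumerate}
\end{theorem}

For any $c>3$, part (a) gives time $2^N/N^{\Omega(1)}$ on layered programs with $N^{3/2+\Omega(1)}$ edges. This is past the classical $N^{3/2}/\log N$ size lower bound for nondeterministic branching programs~\cite{Pud87}. Here the satisfiability algorithm uses words of $\Theta(N)$ bits. In the stricter accounting of~\cite{AB18} it loses a factor $N^{1+o(1)}$, and the threshold becomes $c>4$. In part (b), the earlier reductions give non-uniform $\mathsf{NC}^1$ in place of $\mathsf{NL}/\poly$.

\subsubsection{Solution Size, $k$-LCIS and $k$-LCWIS}

The other lower bounds of~\cite{DKP17} also hold under the weaker assumption.

\begin{theorem}\label{thm:nL}
Let $0<\gamma\le1$ and $\eps>0$. Unless the Common Path conjecture fails, LCIS cannot be solved in time $\Oh((nL)^{1-\eps})$, even on instances with $L=\Theta(n^\gamma)$.
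\end{theorem}

\begin{theorem}\label{thm:k}
Let $k\ge2$ and $0<\eps<1$. If $k$-LCIS or $k$-LCWIS can be solved in time $\Oh(n^{k-\eps})$, then $k$-Common Path can be solved in time $n^{k-\eps/2}\poly(S)$, and BP-SAT in time $2^{(1-\eps/k)N}\poly(S)$.
\end{theorem}

\subsection{Discussion, Outline and Technical Contributions}

All our lower bounds are conditional. Our assumption is implied by the earlier ones, and no converse is known. Section~\ref{sec:limits} shows that better gadgets cannot weaken it further: any predicate expressed by LCIS gadgets is expressed by a Common Path graph of polynomially related size.

\subsubsection{Technical Challenges}

The gadgets of~\cite{AHVW16,Pol18,DKP17} decide reachability by recursion on the middle layer, as in Savitch's theorem. Each of the $\log T$ levels multiplies the length by at least $W$. To avoid this, a common subsequence has to follow the path one edge at a time. For LCS this looks difficult, since alignments live in a planar grid and the edges of a branching program cross. An increasing common subsequence, however, respects \emph{three} orders: those of the two sequences and that of the alphabet.

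A second loss arises when many gadgets are combined. The separators of~\cite{DKP17} make a subsequence pay for each move from one gadget to the next. There the price is as large as the value of a whole gadget, which multiplies the length by $\log n$.

\subsubsection{Technical Contributions and Proof Outline}

We first subdivide the graph so that one bit per edge distinguishes any two crossing edges. This costs a factor $\Oh(\log W)$. We then give each edge two symbols of total weight $3$ and arrange all symbols in three orders. At each step along a path, one order moves forward, and the other two compare the current symbol with the next one. The roles rotate with period three. The heaviest sequences that increase in all three orders are exactly the full paths. Moreover, a subsequence gains at most $6$ by moving to another gadget, so the separators can charge the constant price $7$.

The closest earlier gadget is due to Stockhusen and Tantau~\cite{ST13}. They encode layered reachability as a common subsequence of four strings without repeated symbols, by grouping edges around vertices and listing them in opposite orders. We use this idea too. They remark without proof that $\mathsf{NL}$-completeness holds for three strings. We need an explicit three-order construction that survives deletion of edges, has near-linear size, and limits the gain from changing gadgets. Our subdivision resembles the $2$-queue subdivisions of Dujmovi\'c and Wood~\cite{DW05}. Separator sequences, and the way gadgets are placed between them, come from~\cite{DKP17}. We give an explicit variant that treats every $k$ and both notions of increase at once.

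\section{Preliminaries}

Logarithms are binary. We write $\lcis(X_1,\dots,X_k)$ for the length of a longest strictly increasing common subsequence. An edge $(u,v)$ has \emph{tail} $u$ and \emph{head} $v$. We assume that layered graphs have no isolated vertices and no empty edge layers, so $T\le S$ and we may take $W\le 2S$.

A \emph{branching program} on variables $x_1,\dots,x_N$ is a directed graph with a start vertex and an accept vertex, in which each edge is either unlabeled or labeled with a literal. It accepts an assignment if some path from start to accept has no falsified label. Its \emph{size} is the number of vertices plus the number of edges, and we assume that this is at least $N$. BP-SAT asks whether some assignment is accepted.

A program is \emph{layered} if its graph is layered, with the start in $V_0$ and the accept vertex in $V_T$. The programs of~\cite{AHVW16,DKP17} are of this kind, once each pair of parallel edges labeled $x_i$ and $\neg x_i$ is merged into an unlabeled edge. Any program of size $S$ can be converted in polynomial time into a layered one with $\Oh(S^2)$ edges. To do so, subdivide every edge once, add an unlabeled loop at the accept vertex, and unroll the graph for as many steps as it has vertices.

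We use one standard fact. Suppose that a possibly nondeterministic Turing machine runs in space $\sigma\ge\log(|y|+N)$ on inputs $(y,x)$ with $x\in\{0,1\}^N$. For fixed $y$, its \emph{configuration graph} is a branching program in $x$ of size $2^{\Oh(\sigma)}$, and it can be built in time $2^{\Oh(\sigma)}$.

\subsection{Hardness Assumptions}

\begin{hypothesis}[Common Path conjecture]
There is no $\eps>0$ for which $2$-Common Path can be solved in time $n^{2-\eps}\poly(S)$.
\end{hypothesis}

In $k$-OV we are given $k$ lists of $n$ vectors from $\{0,1\}^d$, and we ask for one vector from each list such that every coordinate is $0$ in at least one of them. The next lemma shows that the Common Path conjecture follows both from the OV conjecture and from the hardness of BP-SAT. Its second part is the split-and-list method of Williams~\cite{Wil05}.

\begin{lemma}\label{lem:split}
Fix $k\ge 2$. The following problems reduce to $k$-Common Path in time $n\cdot\poly(S)$:
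\begin{enumerate}
\item[(a)] $k$-OV, with the same $n$, with $S=2kd$ and with $W=k$;
\item[(b)] BP-SAT on a layered program, with the same graph and with $n=2^{\lceil N/k\rceil}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Connect $d$ stages in series, each made of $k$ parallel branches of two edges. A vector in the $i$-th list becomes the set of all edges except the $i$-th branches of the stages in which the vector has a $1$. An intersection contains the $i$-th branch of a stage exactly when the $i$-th vector has a $0$ there.

(b) Split the variables into $k$ groups of size at most $\lceil N/k\rceil$. For each assignment to the $i$-th group, put into the $i$-th list the set of edges whose labels it does not falsify. Repeat sets if needed to reach $n$. The intersection of $k$ such sets consists of the edges not falsified by the combined assignment.
\end{proof}

\section{Main Construction: From Common Path to LCIS}\label{sec:main}

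This section proves Theorem~\ref{thm:reduction} and deduces Theorems~\ref{thm:main} and~\ref{thm:k}. We introduce weights, build the separators, prepare the graph, and encode its paths. The last subsection assembles these parts.

\subsection{Weights}

Suppose that each symbol $\sigma$ of a finite ordered alphabet has a positive integer weight $\wt(\sigma)$. The weight of a sequence is the sum of the weights of its elements. The \emph{weak expansion} of a sequence replaces each $\sigma$ by $\wt(\sigma)$ copies of itself. The \emph{strict expansion} replaces each $\sigma$ by an increasing run of $\wt(\sigma)$ integers reserved for $\sigma$, with smaller integers reserved for smaller symbols. These operations are forms of the weighting in~\cite{Pol18} and the inflation in~\cite{DKP17}.

\begin{lemma}\label{lem:weights}
The maximum weight of a strictly (weakly) increasing common subsequence of $X_1,\dots,X_k$ equals the maximum length of a strictly (weakly) increasing common subsequence of their strict (weak) expansions.
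\end{lemma}

\begin{proof}
Expanding a subsequence gives one inequality. For the other, let $Z$ be an increasing common subsequence of the expansions, and let $c_\sigma$ count its elements that originate from $\sigma$. In each $X_i$, these elements come from at least $\lceil c_\sigma/\wt(\sigma)\rceil$ occurrences of $\sigma$, all of which precede the occurrences used for larger symbols. So the sorted sequence with $\lceil c_\sigma/\wt(\sigma)\rceil$ copies of each $\sigma$ is a common subsequence of $X_1,\dots,X_k$, and its weight is at least $|Z|$. In the strict case $c_\sigma\le\wt(\sigma)$, so no symbol is repeated.
\end{proof}

\subsection{Separator sequences}\label{sec:sep}

Let $n=2^h$. We use symbols $a_{r,t}$ of weight $2^r$, for $0\le r<h$ and $1\le t\le k$. They are ordered by decreasing $r$, and for equal $r$ by increasing $t$. For $1\le i\le k$ and $0\le j<n$, the sequence $\alpha_i^j$ lists, in increasing order, the symbols $a_{r,t}$ for which
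\[
\begin{cases}
j\equiv 0\pmod{2^r} & \text{if } i<t,\\
j\equiv 2^r\pmod{2^{r+1}} & \text{if } i=t,\\
j\equiv 0\pmod{2^{r+1}} & \text{if } i>t.
\end{cases}
\]
For fixed $i$, the symbol $a_{r,t}$ occurs for at most $n/2^r$ values of $j$. Hence $\alpha_i^0\cdots\alpha_i^{n-1}$ has weight at most $kn\log n$.

\begin{lemma}\label{lem:sep}
Let $0\le j_1,\dots,j_k<n$. The $k$ sequences $\alpha_i^0\cdots\alpha_i^{j_i}$ have a strictly increasing common subsequence of weight $j_1+\dots+j_k$, and no weakly increasing common subsequence of larger weight.
\end{lemma}

\begin{proof}
For the first claim, take those $a_{r,t}$ for which bit $r$ of $j_t$ is $1$. Their total weight is $j_1+\dots+j_k$. In the $i$-th sequence, match $a_{r,t}$ inside $\alpha_i^j$, where $j$ is $j_i$ rounded down to a multiple of $2^{r+1}$ if $i>t$, and to a multiple of $2^r$ if $i\le t$. This $j$ satisfies the required congruence. As the symbols increase, the rounding never becomes coarser, so $j$ never decreases. Since each $\alpha_i^j$ is sorted, the matching is valid.

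For the second claim, fix a weakly increasing common subsequence $Z$, a matching of it, and an index $t$. Consider an element $a_{r,t}$ of $Z$. In the $t$-th sequence, let it be matched inside $\alpha_t^j$, and let its predecessor in $Z$ be matched inside $\alpha_t^{j'}$. Put $j'=0$ if there is no predecessor. Then $j'\le j$ and $j\equiv2^r\pmod{2^{r+1}}$. We claim that $j-j'\ge2^r$.

If the predecessor is $a_{r,t}$ again, then $j'<j$ and $j'\equiv j\pmod{2^{r+1}}$. Otherwise it is absent, or it is $a_{r',t'}$ with $r'>r$, or it is $a_{r,t'}$ with $t'<t$. In these three cases $2^{r+1}$ divides $j'$. The claim follows in every case.

Summing these gaps, the elements of $Z$ with second index $t$ have total weight at most $j_t$. It remains to sum over $t$.
\end{proof}

We also need mirror images. Introduce new symbols $\hat a_{r,t}$ with the same weights and the opposite order. Let $\hat\alpha_i^j$ be the reverse of $\alpha_i^{n-1-j}$, with each $a_{r,t}$ replaced by $\hat a_{r,t}$. By symmetry, Lemma~\ref{lem:sep} holds for the suffixes $\hat\alpha_i^{j_i}\cdots\hat\alpha_i^{n-1}$, with the value $\sum_i(n-1-j_i)$.

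\subsection{Untangling the graph}

We regard the vertices within each layer as distinct integers.

\begin{definition}
An edge $(u,v)$ \emph{crosses} a different edge $(u',v')$ of the same layer if $u\ge u'$ and $v\le v'$. A layered graph is \emph{untangled} if it comes with a coloring $\varphi$ of its edges by $\{0,1\}$ such that $\varphi(e)=0$ and $\varphi(f)=1$ whenever $e$ crosses $f$.
\end{definition}

This relation is not symmetric, and it includes pairs of edges that share an endpoint.

\begin{lemma}\label{lem:untangle}
An instance of $k$-Common Path can be converted, in time $\Oh(nS\log W)+\poly(S)$, into an equivalent instance with the same $n$ on an untangled graph with at most $2S\lceil\log W\rceil$ edges. The new graph depends only on the old graph.
\end{lemma}

\begin{proof}
Let $b=\lceil\log W\rceil$, and name the vertices of each layer by $b$-bit strings. We replace each edge layer by $2b$ edge layers. An edge from $u=u_1\cdots u_b$ to $v=v_1\cdots v_b$ becomes a path that first appends the bits of $v$ and then drops the bits of $u$:
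\[
u\;\to\;uv_1\;\to\;uv_1v_2\;\to\;\cdots\;\to\;uv\;\to\;u_2\cdots u_bv\;\to\;\cdots\;\to\;u_bv\;\to\;v .
\]
Equal strings in the same layer are identified, and so are the resulting equal edges. The strings in one layer have the same length, and we compare them as binary numbers.

Color an appending edge $(z,zc)$ with the bit $c$, and a dropping edge $(cz,z)$ with $1-c$.
\begin{itemize}
\item If $(z,zc)$ crosses $(z',z'c')$, then $z\ge z'$ and $zc\le z'c'$. Hence $z=z'$, and since the edges differ, $c=0$ and $c'=1$.
\item If $(cz,z)$ crosses $(c'z',z')$, then $cz\ge c'z'$ and $z\le z'$. If $c=c'$, the edges would be equal. Hence $c=1$ and $c'=0$.
\end{itemize}
So the new graph is untangled.

A path through the $2b$ new layers visits some middle vertex $uv$, where $(u,v)$ is an original edge. It must then start at the prefix $u$ and end at the suffix $v$. The vertex $uv$ has exactly one incoming edge, which we call the \emph{representative} of $(u,v)$. Replace each set $F$ in the lists by the set $F'$ that contains the representatives of the edges of $F$ and all edges that are not representatives. Then $F'$ contains a full path if and only if $F$ does, and the map $F\mapsto F'$ commutes with intersection.
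\end{proof}

\subsection{Path gadgets}\label{sec:gadgets}

Fix an untangled graph with vertex layers $V_0,\dots,V_m$ and edge layers $E_1,\dots,E_m$, and number its edges arbitrarily. Each edge $e$ gets two symbols $p_e$ and $q_e$, with
\[\wt(p_e)=1+\varphi(e),\qquad \wt(q_e)=2-\varphi(e).\]
For $e\in E_\ell$, we place $p_e$ in \emph{row} $2\ell-2$ and $q_e$ in row $2\ell-1$.

Next we define \emph{blocks} $B_0,\dots,B_{2m+1}$. A symbol in row $r$ appears once in each of $B_r$, $B_{r+1}$ and $B_{r+2}$. Every symbol in $B_{2\ell}$ or $B_{2\ell+1}$ belongs to an edge with an endpoint in $V_\ell$, and this endpoint is its \emph{key} in that block. For $e=(u,v)\in E_\ell$, the keys are as follows.
\[
\begin{array}{c|cccc}
 & B_{2\ell-2} & B_{2\ell-1} & B_{2\ell} & B_{2\ell+1}\\ \hline
p_e & u & u & v & \\
q_e & & u & v & v
\end{array}
\]
We sort each block lexicographically, by
\begin{align*}
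&(\text{key},\ \text{row},\ \text{edge number}) &&\text{if its index is even,}\\
&(-\text{key},\ \text{row},\ -\text{edge number}) &&\text{if its index is odd.}
\end{align*}
Finally, let
\[\pi_0=B_0B_3B_6\cdots,\qquad \pi_1=B_1B_4B_7\cdots,\qquad \pi_2=B_2B_5B_8\cdots.\]
Every symbol occurs exactly once in each $\pi_c$. A \emph{chain} is a common subsequence of $\pi_0$, $\pi_1$ and $\pi_2$.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item[(a)] Along a chain, the rows strictly increase.
\item[(b)] For $e,f\in E_\ell$, the pair $p_eq_f$ is a chain if and only if $e=f$ or $e$ crosses $f$.
\item[(c)] For $e\in E_\ell$ and $f\in E_{\ell+1}$, the pair $q_ep_f$ is a chain if and only if the head of $e$ is the tail of $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two symbols in row $2\ell-2$ appear in opposite orders in $B_{2\ell-2}$ and $B_{2\ell-1}$. Two symbols in row $2\ell-1$ appear in opposite orders in $B_{2\ell}$ and $B_{2\ell+1}$. So a chain has at most one symbol from each row. Now let $x$ be in row $r$ and $y$ in a later row. In $\pi_{r\bmod3}$, the symbol $x$ lies in $B_r$ and $y$ lies in a later block, so $x$ precedes $y$. This proves (a).

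If $y$ is in row $r+1$, then the other two orders compare $x$ and $y$ inside $B_{r+1}$ and $B_{r+2}$. Equal keys are ordered by row, which favors $x$. Thus $xy$ is a chain exactly when the key of $x$ is at most the key of $y$ in the even one of these blocks, and at least the key of $y$ in the odd one.

In (b), the odd block $B_{2\ell-1}$ compares the tails of $e$ and $f$, and the even block $B_{2\ell}$ compares their heads. The condition says that $e=f$ or $e$ crosses $f$. In (c), both $B_{2\ell}$ and $B_{2\ell+1}$ compare the head of $e$ with the tail of $f$, so the condition is equality.
\end{proof}

\begin{lemma}\label{lem:paths}
In any chain, the symbols of one edge layer have total weight at most $3$. The chains of weight $3m$ are exactly the sequences $p_{e_1}q_{e_1}\cdots p_{e_m}q_{e_m}$ for which $e_1,\dots,e_m$ is a full path.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:local}(a), a chain takes from $E_\ell$ either at most one symbol, of weight at most $2$, or a pair $p_eq_f$. The pair has weight $3+\varphi(e)-\varphi(f)$. By Lemma~\ref{lem:local}(b), this equals $3$ if $e=f$, and equals $2$ otherwise. So a chain of weight $3m$ contains a pair $p_{e_\ell}q_{e_\ell}$ from every layer, and by Lemma~\ref{lem:local}(c) the edges $e_\ell$ form a path.

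Conversely, for a full path, any two consecutive symbols of $p_{e_1}q_{e_1}\cdots p_{e_m}q_{e_m}$ form a chain. By transitivity, so does the whole sequence.
\end{proof}

From now on, the symbols are ordered as in $\pi_0$. For a set $F$ of edges, the \emph{path gadget} $\PG_1(F)$ is obtained from $\pi_1$ by deleting the symbols of all edges outside $F$. For $i\ge2$, the gadget $\PG_i(F)$ is obtained from $\pi_2$ in the same way. No gadget repeats a symbol, so we have:
\begin{equation}\label{eq:gadget}
\parbox{0.85\textwidth}{The weakly increasing common subsequences of $\PG_1(F_1),\dots,\PG_k(F_k)$ are exactly the chains that use only edges of $F_1\cap\dots\cap F_k$, and all of them are strictly increasing.}
\end{equation}

The next lemma limits what can be gained by using several gadgets.

\begin{lemma}\label{lem:cuts}
If a weakly increasing sequence $Z$ is a concatenation of at most $D+1$ chains, then $\wt(Z)\le3m+6D$.
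\end{lemma}

\begin{proof}
We may assume that $Z=Z_0\cdots Z_D$ with all chains nonempty. For $0\le g<D$, let $\sigma_g$ be the last symbol of $Z_g$. Say that $g$ \emph{touches} $E_\ell$ if $x\le\sigma_g\le y$ for some symbols $x,y$ of edges in $E_\ell$. If $Z_g$ and $Z_{g'}$ both contain symbols of $E_\ell$ and $g<g'$, then each of $g,\dots,g'-1$ touches $E_\ell$. So the number of chains that contain a symbol of $E_\ell$ is at most one plus the number of indices that touch $E_\ell$.

The two rows of $E_\ell$ lie in one block of $\pi_0$, or in two adjacent blocks of $\pi_0$. Hence, if $g$ touches $E_\ell$, then the block of $\pi_0$ containing $\sigma_g$ also contains a row of $E_\ell$. A block has at most three rows, which are consecutive and so belong to at most two edge layers. Therefore each $g$ touches at most two layers.

It follows that there are at most $m+2D$ pairs $(g,\ell)$ such that $Z_g$ contains a symbol of $E_\ell$. By Lemma~\ref{lem:paths}, each pair contributes weight at most $3$.
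\end{proof}

\subsection{Final construction}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
By repeating sets, we may assume that $n$ is a power of two. Apply Lemma~\ref{lem:untangle}. Let $m$ be the number of edge layers of the new graph, and let $F_i^0,\dots,F_i^{n-1}$ be the new $i$-th list. Take the separators of Section~\ref{sec:sep}, with all their weights multiplied by $7$. Order the alphabet so that the symbols $a_{r,t}$ come first, the gadget symbols next, and the symbols $\hat a_{r,t}$ last. For $1\le i\le k$, let
\[
X_i=\alpha_i^0\,\PG_i(F_i^0)\,\hat\alpha_i^0\;\;\alpha_i^1\,\PG_i(F_i^1)\,\hat\alpha_i^1\;\cdots\;\alpha_i^{n-1}\,\PG_i(F_i^{n-1})\,\hat\alpha_i^{n-1},
\]
and set $C=7k(n-1)+3m$.

\paragraph{A common path gives weight $C$.}
Suppose that $F_1^{j_1}\cap\dots\cap F_k^{j_k}$ contains a full path. By Lemma~\ref{lem:paths} and~\eqref{eq:gadget}, the corresponding gadgets have a strictly increasing common subsequence of weight $3m$. Lemma~\ref{lem:sep} provides one of weight $7\sum_ij_i$ before these gadgets, and its mirror image provides one of weight $7\sum_i(n-1-j_i)$ after them. The concatenation is strictly increasing and has weight $C$.

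\paragraph{Weight at least $C$ requires a common path.}
Let $Z$ be a weakly increasing common subsequence of $X_1,\dots,X_k$, with a fixed matching. Write $Z=Z^-Z^0Z^+$ according to the three parts of the alphabet. In $X_i$, let the last element of $Z^-$ be matched inside $\alpha_i^{j_i}$, and let the first element of $Z^+$ be matched inside $\hat\alpha_i^{\hat\jmath_i}$. Put $j_i=0$ if $Z^-$ is empty, and $\hat\jmath_i=n-1$ if $Z^+$ is empty. Then $j_i\le\hat\jmath_i$. Let $D=\sum_i(\hat\jmath_i-j_i)$. By Lemma~\ref{lem:sep} and its mirror image,
\[\wt(Z^-)+\wt(Z^+)\le7\sum_i j_i+7\sum_i(n-1-\hat\jmath_i)=7k(n-1)-7D.\]

In $X_i$, the part $Z^0$ is matched inside the gadgets with indices $j_i,\dots,\hat\jmath_i$. Cut $Z^0$ wherever its matching moves to a later gadget in at least one of the $k$ sequences. There are at most $D$ cuts, and by~\eqref{eq:gadget} every piece is a chain. Lemma~\ref{lem:cuts} gives $\wt(Z^0)\le3m+6D$, and hence
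\[\wt(Z)\le C-D.\]
So $\wt(Z)\le C$. If equality holds, then $D=0$, and $Z^0$ is a chain of weight $3m$ that uses only edges of $F_1^{j_1}\cap\dots\cap F_k^{j_k}$. By Lemma~\ref{lem:paths}, this intersection contains a full path.

\paragraph{Removing the weights.}
For both notions of increase, we have shown that the maximum weight is $C$ on yes-instances and less than $C$ on no-instances. We output the strict expansions of $X_1,\dots,X_k$ for $k$-LCIS, and the weak expansions for $k$-LCWIS. This is correct by Lemma~\ref{lem:weights}.

Each gadget has weight at most $6S\lceil\log W\rceil$, so each output sequence has length at most $6nS\lceil\log W\rceil+14kn\log n$. The weak expansions use at most $4S\lceil\log W\rceil+2k\log n$ distinct symbols. The three orders are computed once, in time $\poly(S)$. After that, each gadget is produced by a single scan, and the separators are written down directly from their definition.
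\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:k}]
Suppose that $k$-LCIS or $k$-LCWIS can be solved in time $\Oh(n^{k-\eps})$. By Theorem~\ref{thm:reduction}, $k$-Common Path can be solved in time $(n\log n)^{k-\eps}\poly(S)\le n^{k-\eps/2}\poly(S)$.

Given a branching program of size $S\ge N$, make it layered and apply Lemma~\ref{lem:split}(b). Then $n=\Oh(2^{N/k})$ and $\log n\le S$, so the running time is $2^{(1-\eps/k)N}\poly(S)$. For $k=2$, write the polynomial as $\Oh(S^a)$. The last claim of Theorem~\ref{thm:main} holds with $\delta=\eps/(4a)$.
\end{proof}

\section{Lower Bound for Output-Dependent Algorithms}

We cut a Common Path instance into many small ones and concatenate their encodings so that they cannot interact. Shifting alphabets for this purpose also appears in~\cite{DKP17}.

\begin{proof}[Proof of Theorem~\ref{thm:nL}]
We may assume $\eps<1$. Given an instance of $2$-Common Path with lists of size $n$, let $g=\lceil n^{2\gamma/(1+\gamma)}\rceil$. Cover each list by $\lceil n/g\rceil$ groups of exactly $g$ sets. The pairs of groups form $q=\lceil n/g\rceil^2\le4g^{1/\gamma-1}$ instances. Apply Theorem~\ref{thm:reduction} to each of them. All the resulting pairs of sequences have the same threshold $C$. Let $M\ge g$ be a common bound on their lengths, with $M=\Oh(g(S\log W+\log g))$.

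Shift the alphabets so that each pair uses only symbols smaller than all symbols of the preceding pairs. Concatenate the $q$ first sequences, and likewise the $q$ second sequences. An increasing subsequence now stays within one pair, so the LCIS length is the maximum over the pairs.

Prepend to both sequences the same increasing run of $M$ new symbols, smaller than all others. The lengths are now at most $(q+1)M\le5M^{1/\gamma}$. Pad both sequences to length $n'=\lceil5M^{1/\gamma}\rceil$, using symbols that occur in only one of them. The LCIS length $L$ lies between $M$ and $2M$, so $L=\Theta((n')^\gamma)$. Moreover, $L=M+C$ exactly when the original instance has a solution.

Since $\gamma$ is constant, $n'=n^{2/(1+\gamma)}\poly(S,\log n)$ and $n'L=\Oh(M^{1+1/\gamma})=n^2\poly(S,\log n)$. An $\Oh((n'L)^{1-\eps})$ time algorithm would thus solve Common Path in time $(n^{2-2\eps}+n^{2/(1+\gamma)})\poly(S,\log n)$, which refutes the conjecture.
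\end{proof}

\section{Hardness from Circuits and Barriers to Shaving Logs}

We use two results from the literature. The first sharpens a consequence of Williams's simulation~\cite{Wil25}, which builds on the tree evaluation algorithm of Cook and Mertz~\cite{CM24}. Gates may compute any binary function.

\begin{theorem}[Shalunov~\cite{Sha25}]\label{thm:space}
Given a circuit of size $s$ on $N\le s$ inputs, and an assignment to the inputs, the output can be computed in space $\Oh(\sqrt{s\log s})$.
\end{theorem}

For the second, let $\mathcal C_N$ be a set of Boolean functions of $N$ variables that have descriptions of size $\poly(N)$. Call the family \emph{efficiently closed under projections} if one can, in polynomial time and without leaving $\mathcal C_N$, negate a function or substitute a literal or a constant for one of its variables.

\begin{theorem}[Ben-Sasson and Viola~\cite{BV14}]\label{thm:bv}
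Let $\mathcal C_N$ be efficiently closed under projections. Suppose that satisfiability of $g_1\wedge g_2\wedge g_3$, with $g_1,g_2,g_3\in\mathcal C_{N+\Oh(\log N)}$, can be decided in deterministic time $2^N/N^{\omega(1)}$. Then there is a language in $\ENP$ whose restriction to length $N$ lies outside $\mathcal C_N$ for infinitely many $N$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:circuits}]
Let $0<\delta<1$ and let $N$ be large. Pad the given circuit to size $s=\lfloor\delta N^2/\log N\rfloor\ge N$. Then $s\log s\le2\delta N^2$. The configuration graph of the machine from Theorem~\ref{thm:space} is a branching program equivalent to the circuit. Its size and its construction time are $2^{\Oh(\sqrt\delta N)}$, with an absolute constant in the exponent. By Theorem~\ref{thm:main}, satisfiability can be decided in time $2^{(1-\eps/2+\Oh(\sqrt\delta))N}$. For small enough $\delta$ this is $\Oh(2^{(1-\eps/4)N})$.

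Now let $\mathcal C_N$ consist of the functions computed by circuits with at most $(\delta/4)N^2/\log N$ gates. Negations and constants can be absorbed into the gates, so this family is efficiently closed under projections. For large $N$, the conjunction of three of its members has at most $\delta N^2/\log N$ gates. Hence Theorem~\ref{thm:bv} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:logs}]
(a) Lemma~\ref{lem:split}(b) and Theorem~\ref{thm:reduction} give sequences of length $\Oh(2^{N/2}S\log W)$, because $N\le S$. Their length is also at least $2^{N/2}$, so its logarithm is $\Theta(N)$. The assumed algorithm takes time $\Oh(2^N(S\log W)^2/N^c)$, and the reduction takes only $2^{N/2}\poly(N)$.

(b) By the same calculation, after layering, BP-SAT on programs of any fixed polynomial size can be solved in time $2^N/N^{\omega(1)}$. Fix a constant $a\ge2$. Let $\mathcal C_N$ consist of the functions $f$ such that $f$ or $\neg f$ has a branching program of size at most $N^a$. We describe $f$ by the program and a flag for negation, so the family is efficiently closed under projections.

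By the Immerman--Szelepcs\'enyi theorem~\cite{Imm88,Sze88}, a nondeterministic logspace machine can verify that a given program rejects a given assignment. Its configuration graph lets us remove a negation flag in polynomial time. Connecting three programs in series computes their conjunction. So Theorem~\ref{thm:bv} applies, and for every $a$ some language in $\ENP$ needs programs of size more than $N^a$ infinitely often.

Finally, $\ENP$ has a complete language to which every language in $\ENP$ reduces by adding a fixed machine description and linear padding. If it were in $\mathsf{NL}/\poly$, it would have programs of size $\Oh(N^{a})$ for some $a$. Then so would every language in $\ENP$, a contradiction.
\end{proof}

\section{Limits of the Gadget Approach}\label{sec:limits}

Let $f\colon\{0,1\}^N\times\{0,1\}^N\to\{0,1\}$. We say that $f$ has \emph{gadgets of length $M$} if there are maps $X,Y$ into integer sequences of length at most $M$, and a threshold $\tau$, such that $f(x,y)=1$ exactly when $\lcis(X(x),Y(y))\ge\tau$. We say that $f$ has a \emph{graph of size $S$} if there are a layered graph with $S$ edges and maps $F,F'$ into sets of its edges, such that $f(x,y)=1$ exactly when $F(x)\cap F'(y)$ contains a full path. The two notions agree up to polynomial factors.

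\begin{proposition}
If $f$ has a graph of size $S\ge2$, then it has gadgets of length $\Oh(S\log S)$. If $f$ has gadgets of length $M$, then it has a graph of size $\Oh(M^5(N+\log M))$.
\end{proposition}

\begin{proof}
The first claim follows from Lemmas~\ref{lem:weights}, \ref{lem:untangle} and~\ref{lem:paths} together with~\eqref{eq:gadget}.

For the second, we may assume $1\le\tau\le M$, since otherwise $f$ is constant. At most $2^{N+1}M$ different integers occur in all the gadgets. After replacing them by their ranks, each has $\Oh(N+\log M)$ bits. For $1\le c\le\tau$ and positions $i,j\le M$, create a vertex $(c,i,j)$. It expresses that the $c$-th element of the subsequence is matched at position $i$ of $X(x)$ and position $j$ of $Y(y)$.

An \emph{equality test} for $(i,j)$ is a series of stages, one for each bit, with two parallel two-edge branches named $0$ and $1$. In each stage, $F(x)$ keeps the branch named by the corresponding bit of $X(x)[i]$, and $F'(y)$ keeps the branch named by the corresponding bit of $Y(y)[j]$. If a position does not exist, the respective set keeps neither branch. The test can be traversed in $F(x)\cap F'(y)$ exactly when both symbols exist and are equal.

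Join a start vertex to each $(1,i,j)$ by its own equality test for $(i,j)$. For $c<\tau$, $i<i'$ and $j<j'$, join $(c,i,j)$ to $(c+1,i',j')$ by one edge followed by its own equality test for $(i',j')$. This edge always belongs to $F'(y)$, and it belongs to $F(x)$ exactly when $X(x)[i]$ and $X(x)[i']$ exist and the first is smaller. Join each $(\tau,i,j)$ to a final vertex by an edge that belongs to both sets.

The graph is layered and has the stated size. Its full paths in $F(x)\cap F'(y)$ correspond to the matchings of strictly increasing common subsequences of length $\tau$.
\end{proof}

This proposition concerns reductions that encode each half of an assignment by its own gadget. It does not give a reduction from LCIS to Common Path.

\section{Conclusion and Open Problems}

Layered branching programs embed into LCIS with near-linear overhead. As a result, the quadratic lower bound for LCIS holds as long as satisfiability is hard for exponential-size branching programs, or for general circuits of nearly quadratic size.

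Our gadgets rely on the order of the alphabet, and we do not know how to obtain polynomial overhead for LCS or Edit Distance. Is this possible, at least for deterministic programs? It is also open whether LCIS is equivalent to Common Path under subquadratic reductions, and whether its hardness can be based on circuits of arbitrary polynomial size. Finally, the best algorithm saves about $\sqrt{\log n}$, while Theorem~\ref{thm:logs} explains only why a saving beyond $\log^3n$ is difficult. Closing this gap would require progress on at least one side.

\begin{thebibliography}{99}\small

\bibitem{ABV15} A.~Abboud, A.~Backurs, V.~Vassilevska Williams. Tight hardness results for LCS and other sequence similarity measures. FOCS 2015.

\bibitem{AB18} A.~Abboud, K.~Bringmann. Tighter connections between Formula-SAT and shaving logs. ICALP 2018. arXiv:1804.08978.

\bibitem{AHVW16} A.~Abboud, T.~D. Hansen, V.~Vassilevska Williams, R.~Williams. Simulating branching programs with edit distance and friends, or: a polylog shaved is a lower bound made. STOC 2016. arXiv:1511.06022.

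\bibitem{AG20} A.~Agrawal, P.~Gawrychowski. A faster subquadratic algorithm for the longest common increasing subsequence problem. ISAAC 2020.

\bibitem{BI15} A.~Backurs, P.~Indyk. Edit distance cannot be computed in strongly subquadratic time (unless SETH is false). STOC 2015.

\bibitem{Bar89} D.~A. Barrington. Bounded-width polynomial-size branching programs recognize exactly those languages in $\mathsf{NC}^1$. J. Comput. Syst. Sci. 38, 1989.

\bibitem{BV14} E.~Ben-Sasson, E.~Viola. Short PCPs with projection queries. ICALP 2014. ECCC TR14-017.

\bibitem{BK15} K.~Bringmann, M.~K\"unnemann. Quadratic conditional lower bounds for string problems and dynamic time warping. FOCS 2015.

\bibitem{CGLRR19} L.~Chen, S.~Goldwasser, K.~Lyu, G.~N. Rothblum, A.~Rubinstein. Fine-grained complexity meets IP = PSPACE. SODA 2019. arXiv:1805.02351.

\bibitem{Chu26} N.~Chukhin. Exhaustive search is hard to beat in constant depth for hyperclique and orthogonal vectors. arXiv:2611.06231, 2026.

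\bibitem{Cla26} Claude (Anthropic). A $2^{o(n)}$ time algorithm for 3-SAT. Manuscript, 2026.

\bibitem{CM24} J.~Cook, I.~Mertz. Tree evaluation is in space $O(\log n\cdot\log\log n)$. STOC 2024.

\bibitem{DW05} V.~Dujmovi\'c, D.~R. Wood. Stacks, queues and tracks: layouts of graph subdivisions. Discrete Math. Theor. Comput. Sci. 7, 2005.

\bibitem{Dur20} L.~Duraj. A sub-quadratic algorithm for the longest common increasing subsequence problem. STACS 2020.

\bibitem{DKP17} L.~Duraj, M.~K\"unnemann, A.~Polak. Tight conditional lower bounds for longest common increasing subsequence. IPEC 2017. arXiv:1709.10075.

\bibitem{Imm88} N.~Immerman. Nondeterministic space is closed under complementation. SIAM J. Comput. 17, 1988.

\bibitem{KPSXZ26} M.~Kundu, F.~Panolan, S.~Saurabh, J.~Xue, M.~Zehavi. After ETH: foundations of subexponential parameterized algorithms. arXiv:2612.03668, 2026.

\bibitem{KBKK11} M.~Kutz, G.~S. Brodal, K.~Kaligosi, I.~Katriel. Faster algorithms for computing longest common increasing subsequences. J. Discrete Algorithms 9, 2011.

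\bibitem{Ope26} OpenAI. The Exponential Time Hypothesis is false. Preprint, October 25, 2026.

\bibitem{PV76} M.~S. Paterson, L.~G. Valiant. Circuit size is nonlinear in depth. Theor. Comput. Sci. 2, 1976.

\bibitem{Pol18} A.~Polak. Why is it hard to beat $O(n^2)$ for longest common weakly increasing subsequence? Inf. Process. Lett. 132, 2018. arXiv:1703.01143.

\bibitem{Pud87} P.~Pudl\'ak. The hierarchy of Boolean circuits. Computers and Artificial Intelligence 6, 1987.

\bibitem{Sha25} Y.~Shalunov. Improved bounds on the space complexity of circuit evaluation. arXiv:2504.20950, 2025.

\bibitem{ST13} C.~Stockhusen, T.~Tantau. Completeness results for parameterized space classes. IPEC 2013. arXiv:1308.2892.

\bibitem{Sze88} R.~Szelepcs\'enyi. The method of forced enumeration for nondeterministic automata. Acta Informatica 26, 1988.

\bibitem{Wil05} R.~Williams. A new algorithm for optimal 2-constraint satisfaction and its implications. Theor. Comput. Sci. 348, 2005.

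\bibitem{Wil25} R.~Williams. Simulating time with square-root space. STOC 2025. arXiv:2502.17779.

\bibitem{YHC05} I.-H. Yang, C.-P. Huang, K.-M. Chao. A fast algorithm for computing a longest common increasing subsequence. Inf. Process. Lett. 93, 2005.

\end{thebibliography}

\end{document}
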